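# Exponentially many small cycle double covers in 4-connected planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cycle double cover of an $n$-vertex graph is *small* if it has at most $n-1$ cycles. Jooken, Seamone and Zamfirescu proved that every 4-connected planar graph has $\Omega(n)$ small cycle double covers. We prove that it has $2^{\Omega(n)}$, which is best possible up to the constant in the exponent. We also prove that every 4-connected planar triangulation has at least $2^{n-9}$ cycle double covers consisting of exactly $n-2$ pairwise distinct cycles. The size $n-2$ is optimal, and the existence of even one cover with at most $n-2$ cycles was open.

## 1. Introduction

Graphs are finite and simple, and a *cycle* is a connected 2-regular graph. A *cycle double cover* (CDC) is a multiset of cycles that covers every edge exactly twice. A CDC of an $n$-vertex graph is *small* if it has at most $n-1$ cycles, and *true* if no cycle occurs twice.

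Bondy [1] conjectured that every bridgeless graph has a small CDC. A proof that every bridgeless graph has some CDC was announced by OpenAI in 2026. It does not settle Bondy's conjecture; see Oum's exposition [11].

### Previous results

Seyffarth [14] proved that every 4-connected planar graph has a small CDC. Jooken, Seamone and Zamfirescu [7] proved that such a graph has at least $h/22$ small CDCs, where $h$ is its number of Hamiltonian cycles. Using bounds on $h$ from [2, 9, 10], they obtained the following numbers of small CDCs, which to our knowledge are the best known:

- $\Omega(n)$ for 4-connected planar graphs;
- $\Omega(n^2)$ for 4-connected planar triangulations;
- $2^{\Omega(n)}$ for 4-connected planar triangulations with at most $n/324$ 4-cuts.

Double wheels have only $O(n^2)$ Hamiltonian cycles, so the inequality of [7] cannot give a general bound beyond quadratic. Hušek and Šámal [6] recently proved exponential bounds on the number of CDCs in large classes of cubic graphs. Those results do not cover 4-connected graphs.

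The authors of [7] also ask whether $n-1$ can be replaced by $n-2$ in Seyffarth's theorem, and note that this is open even for triangulations. They further ask whether her theorem and their counting theorem hold for true CDCs.

### New results

**Theorem 1.** *There are constants $a>0$ and $b>1$ such that every 4-connected planar graph on $n$ vertices has at least $ab^n$ small CDCs.*

This is optimal apart from the constants. In a 4-regular graph, such as an antiprism, double every edge. A CDC is then determined by a pairing of the eight half-edges at each vertex, so there are at most $105^n$ CDCs.

The abstract of [7] announces 4-connected planar graphs with only polynomially many small CDCs. The bound proved there for antiprisms, $O(n^{15})$, counts CDCs with *exactly* $n-1$ cycles. Theorem 1 shows that no such bound holds for the total number of small CDCs.

**Theorem 2.** *Every 4-connected planar triangulation on $n$ vertices has at least $2^{n-9}$ true CDCs with exactly $n-2$ cycles. In particular, it has at least one.*

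The double wheel has a vertex of degree $n-2$, so $n-2$ cannot be lowered. Theorem 2 answers the questions above for triangulations. We do not settle them for other 4-connected planar graphs.

Theorem 1 is proved in Sections 3–6. Following Seyffarth, we cover the graph by a Hamiltonian cycle and two even subgraphs. We keep the Hamiltonian cycle fixed and count decompositions of the even subgraphs. If both have few decompositions, the graph is nearly 4-regular with mostly triangular faces, and a random construction applies. Theorem 2 is proved independently in Section 7.

## 2. Tools

A graph is *even* if all its degrees are even. A *decomposition* is a partition of the edge set into cycles. In a 4-connected plane graph, every triangle bounds a face and the minimum degree is 4 or 5. We use four published results.

**(T1)** (Tao [15]; see also Seyffarth [13].) An even planar graph on $N$ vertices has a decomposition into at most $\lfloor (N-1)/2\rfloor$ cycles.

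**(T2)** (Sanders [12].) Any two edges of a 4-connected planar graph lie on a common Hamiltonian cycle.

**(T3)** (Thomason [16].) A 4-regular multigraph on at least three vertices has an even number of decompositions into two Hamiltonian cycles.

Consequently, *if two edge-disjoint cycles share at least two vertices, their union has a second decomposition into two cycles.* This is clear for exactly two common vertices. Otherwise, suppress the vertices of degree 2 and apply Thomason's theorem.

**(T4)** (Frederickson's $r$-divisions [4].) For every $\eta>0$ there is an integer $k$ with the following property. The edges of any $N$-vertex planar graph can be partitioned into subgraphs $R$, called *regions*, with at most $k$ vertices each and with $\sum_R|\partial R|\le\eta N$. Here $\partial R$ is the set of vertices of $R$ that also lie in another region.

For an even planar graph $L$, let $r(L)$ be its number of vertices minus its number of components. Call a decomposition *economical* if it has at most $r(L)/2$ cycles. Let $D(L)$ be the number of economical decompositions. Applying (T1) to each component gives $D(L)\ge1$.

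The blocks of $L$ are even, and $r$ is additive over blocks. So if $\widehat L$ denotes the disjoint union of the blocks of $L$, then
$$D(L)=D(\widehat L)\ge\prod_{B\text{ a block of }L}D(B). \tag{1}$$

## 3. Safe cycles

In this section and the next, $L$ is an even planar graph. A vertex is *low* if its degree in $L$ is 2 or 4. Removing a cycle through two low vertices is a known reduction for Hajós' conjecture [3, 5]. We develop a version suited to counting.

Let $C$ be a cycle through a low vertex $v$. An edge is *near* $v$ if it lies on a subpath of $C$ of length at most 3 starting at $v$.

- If $v$ has degree 2, put $\rho_C(v)=\{v\}$, and say that $C$ *frees* $v$.
- If $v$ has degree 4, let $vp,vq$ be its edges outside $C$, and put $\rho_C(v)=\{p,q\}$. Say that $C$ *frees* $v$ if either $pq\notin E(L)$, or $pq$ is an edge of $C$ near $v$.

A cycle $C$ is *safe* if it frees two non-adjacent vertices $u,v$ with $\rho_C(u)\ne\rho_C(v)$. Fix such $u,v$. In $L-E(C)$ each has degree 0 or 2; delete or suppress it accordingly. The resulting graph $L_C$ is simple, even and planar.

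The graph $L_C$ has two vertices fewer than $L$ and at least as many components, so $r(L_C)\le r(L)-2$. Undoing the suppressions and adding $C$ shows that at least $D(L_C)$ economical decompositions of $L$ contain $C$. Hence, if $C_1,\dots,C_j$ are distinct safe cycles with a common edge, then
$$D(L)\ge D(L_{C_1})+\dots+D(L_{C_j}). \tag{2}$$

**Lemma 3.** *Let $B$ be an induced subgraph of $L$ with distinct vertices $x,y$ such that $B+xy$ is 2-connected. Let $v\in V(B)\setminus\{x,y\}$ be low, with all its neighbours in $B$. Then $B$ has an $x$–$y$ path through $v$ such that every cycle $C$ containing this path frees $v$ and satisfies $\rho_C(v)\not\subseteq\{x,y\}$.*

*Proof.* By 2-connectivity, $B$ has an $x$–$y$ path through $v$. Let $P$ be a shortest one. If $v$ has degree 2, we are done. Otherwise, by minimality, $P$ contains just two neighbours of $v$: its predecessor $a$ and its successor $b$. Let $c,d$ be the other two. If $cd\notin E(L)$, then $P$ works.

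Suppose $cd\in E(L)$. Since $(B+xy)-v$ is connected, $B-v$ has a path $Q$ from $\{c,d\}$ to $V(P)\setminus\{v\}$ that meets these sets only at its ends. By symmetry, $Q$ joins $c$ to a vertex $z$ of $xPa$.

If $ac\notin E(L)$, take the path $xPzQc\,d\,v\,bPy$. If $ac\in E(L)$, take $xPa\,c\,d\,v\,bPy$. In both cases $\rho_C(v)=\{a,c\}$, the vertex $v$ is freed, and $c\notin\{x,y\}$. ∎

**Lemma 4.** *Let $B$ be an induced 2-connected subgraph of $L$. Let $u,v\in V(B)$ be non-adjacent low vertices with all their neighbours in $B$ and with at most two common neighbours. Then some cycle $C\subseteq B$ frees both $u$ and $v$, with $\rho_C(u)\neq\rho_C(v)$.*

*Proof.* Suppose first that two vertices $x,y$ separate $u$ from $v$ in $B$. Let $A_u,A_v$ be the vertex sets of the components of $B-\{x,y\}$ containing $u,v$. Apply Lemma 3 to $B[A_u\cup\{x,y\}]$ and to $B[A_v\cup\{x,y\}]$. The two paths form a cycle $C$ that frees $u$ and $v$. The set $\rho_C(u)$ meets $A_u$, whereas $\rho_C(v)$ does not.

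Otherwise, Menger's theorem gives three internally disjoint $u$–$v$ paths $P_1,P_2,P_3$ in $B$. Choose them with minimum total length. At least one has length greater than 2. Let $a_i$ follow $u$ on $P_i$, and let $a$ be the fourth neighbour of $u$. Define $b_i$ and $b$ likewise at $v$.

By minimality, $a$ and $b$ lie on none of the paths, $a$ is not adjacent to $v$, and $b$ is not adjacent to $u$. In particular $a\ne b$.

Call $u$ *flexible* if $a$ is adjacent to at least two of $a_1,a_2,a_3$, and similarly for $v$. Choose an index $j$ such that

- $aa_j\notin E(L)$ if $u$ is not flexible;
- $bb_j\notin E(L)$ if $v$ is not flexible;
- $P_j$ has length greater than 2 if both are flexible.

This is possible because each of the first two conditions excludes at most one index.

Start with the cycle formed by the two paths other than $P_j$. If $aa_j\notin E(L)$, it frees $u$, and we make no change at $u$. Otherwise $u$ is flexible, so $aa_i\in E(L)$ for some $i\ne j$. Replace the edge $ua_i$ by the path $u\,a\,a_i$ if $a_ia_j\notin E(L)$, and by $u\,a\,a_j\,a_i$ if $a_ia_j\in E(L)$. Now $u$ is freed, with $\rho(u)=\{a_i,a_j\}$.

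Treat $v$ in the same way. If changes are made at both ends, then $a_j\ne b_j$. So the result is always a cycle $C$.

If no change was made at $u$, then $\rho_C(u)$ contains $a$, which is not a neighbour of $v$. The case of no change at $v$ is symmetric. If both changes were made, then $\rho_C(u)$ contains $a_j$, which by minimality is not a neighbour of $v$. In all cases $\rho_C(u)\ne\rho_C(v)$. ∎

Call a subgraph $B$ of $L$ *rich* if it is 2-connected, is not a cycle, and contains at least 270 low vertices all of whose edges belong to $B$.

**Lemma 5.** *If $B$ is rich, then $L[V(B)]$ contains two distinct safe cycles with a common edge.*

*Proof.* We may assume that $B$ is induced. Suppose that distinct safe cycles in $B$ are always edge-disjoint.

A low vertex has at most four neighbours. Since $L$ contains no $K_{3,3}$, it shares three or more neighbours with at most four other vertices. So among the 270 low vertices we can greedily choose a set $S$ of 30, any two of which satisfy the hypotheses of Lemma 4.

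Fix $v\in S$. For every $w\in S\setminus\{v\}$, some safe cycle in $B$ passes through $v$ and frees $w$. At most two edge-disjoint cycles pass through $v$. Hence one safe cycle $C\subseteq B$ frees a set $S'\subseteq S$ of 15 vertices.

No three vertices $w,w',w''\in S'$ have the same set $\rho_C=\{p,q\}$. Suppose they did. The safe cycle that Lemma 4 gives for $w,w'$ differs from $C$, so it is edge-disjoint from $C$. It must therefore be $wpw'qw$. Likewise $wpw''qw$ is safe, and these two cycles share an edge, a contradiction.

Since $B$ is 2-connected and $B\neq C$, it has a path $Q$ between distinct vertices $s,t$ of $C$ with no edge or inner vertex on $C$. At most ten vertices are within distance 2 of $\{s,t\}$ along $C$. So one of the two $s$–$t$ arcs of $C$ contains three vertices of $S'$ together with all edges near them.

This arc and $Q$ form a cycle that frees these three vertices, with unchanged sets $\rho$. Two of these sets differ, so the cycle is safe. It is distinct from $C$ and shares an edge with $C$, a contradiction. ∎

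## 4. Even planar graphs with few economical decompositions

**Lemma 6.** *If $L$ has $t$ edge-disjoint rich subgraphs with at most $k$ vertices each, then $D(L)\ge2^{t/(k+4)}$.*

*Proof.* Use induction on $|V(L)|$. The case $t=0$ is trivial. For $t\ge1$, Lemma 5 gives two distinct safe cycles of length at most $k$ with a common edge.

Let $C$ be either of them. At most $k+4$ edges of $L$ are missing from $L_C$. A rich subgraph that loses no edge remains rich, since a vertex gains an edge only if it also loses one. By (2),
$$D(L)\ge2\cdot2^{(t-k-4)/(k+4)}=2^{t/(k+4)}. \qquad ∎$$

A *piece* of $L$ is a 2-connected subgraph $B$, other than a cycle, in which at most two vertices are incident with edges outside $B$.

**Lemma 7.** *If $L$ has $t$ edge-disjoint pieces, then $D(L)\ge 2^{t/3}$.*

*Proof.* Use induction on $|V(L)|$. By (1), we may assume that $L$ is 2-connected and $t\ge1$.

*Case $t\le3$.* It suffices to show that $D(L)\ge2$. Take a decomposition with the fewest cycles. It is economical, and it has at least two cycles because $L$ is not a cycle. If two of them share at least two vertices, (T3) gives a second economical decomposition.

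Suppose instead that any two share at most one vertex. Consider the bipartite incidence graph between these cycles and the vertices of $L$. It has no 4-cycle. It is not a forest, because $L$ has no cut vertex. A shortest cycle in it gives members $C_1,\dots,C_j$ of the decomposition, with $j\ge3$, and distinct vertices $w_1,\dots,w_j$. With indices modulo $j$, we have $V(C_i)\cap V(C_{i+1})=\{w_i\}$, and non-consecutive members are disjoint.

Split each $C_i$ into two $w_{i-1}$–$w_i$ paths. These paths form two cycles that can replace $C_1,\dots,C_j$. This contradicts minimality.

*Case $t\ge4$.* Let the pieces be $B_1,\dots,B_t$. Each $B_i$ has exactly two vertices $x_i,y_i$ incident with outside edges. Euler's formula gives $\sum_{v\in V(B_i)}(6-\deg_{B_i}v)\ge12$, and $x_i,y_i$ together contribute at most 8. So $B_i$ has a low vertex $v_i\notin\{x_i,y_i\}$.

Apply Lemma 3 to $L[V(B_i)]$ and $v_i$, obtaining an $x_i$–$y_i$ path $P_i$. This path does not use the edge $x_iy_i$, so it lies in $B_i$. Any cycle containing two of the paths $P_i$ is safe.

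Say that a cycle *uses* a piece if they share an edge. If a cycle uses at least two pieces, its edges in each used piece $B_i$ form an $x_i$–$y_i$ path. This path may be replaced by any other $x_i$–$y_i$ path of $B_i$, and $B_i$ has at least two such paths. Moreover, if $C$ contains two of the paths $P_i$ and $L_C$ is formed using the corresponding $v_i$, then every unused piece remains a piece of $L_C$.

Suppose some cycle uses exactly $j\ge3$ pieces. Route it along $P_i$ in two of them and arbitrarily in the others. This gives at least $2^{j-2}$ safe cycles with a common edge. By (2),
$$D(L)\ge2^{j-2}\,2^{(t-j)/3}\ge2^{t/3}.$$

Otherwise, by 2-connectivity, one cycle uses exactly $B_1,B_2$ and another uses exactly $B_1,B_3$. Route them along $P_1,P_2,P_3$. Both are then safe and contain $P_1$, so $D(L)\ge2\cdot2^{(t-2)/3}\ge 2^{t/3}$. ∎

We now describe the graphs for which these lemmas give little. Call $L$ *$s$-thin* if its edges can be partitioned into subgraphs, called *cells*, as follows. Each cell is either *plain* (a single edge or a cycle) or *complex* (2-connected and not a cycle), and:

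- **(a)** $\sum_B(|V(B)|-1)\le|V(L)|+s$, where the sum is over all cells;
- **(b)** every $U\subseteq V(L)$ spans at most $\frac32|U|+s$ edges of plain cells;
- **(c)** there are at most $s$ pairs $(v,B)$ with $B$ complex, $v\in V(B)$ and $\deg_Bv\le5$.

**Lemma 8.** *For every $\delta>0$ there are $\gamma>0$ and $k$ such that the following holds. If $L$ has $N$ vertices and $D(L)<2^{\gamma N}$, then $L$ is $\delta N$-thin, with cells of at most $k$ vertices.*

*Proof.* Put $\eta=\delta/274$, take $k$ and the regions from (T4), and put $\gamma=\eta/(k(k+7))$. The cells are the blocks of the regions.

Every $U\subseteq V(L)$ satisfies $\sum_R|U\cap V(R)|\le|U|+\eta N$. Taking $U=V(L)$ gives (a). A graph on $p$ vertices whose blocks are edges and cycles has at most $3p/2$ edges. Applying this in each region gives (b).

For (c), let $B$ be a complex cell in a region $R$, and let $B^*$ be the block of $L$ containing $B$. An *attachment* of $B$ is a vertex of $B$ incident with an edge of $E(B^*)\setminus E(B)$. Let $\alpha(B)$ be the number of attachments. We claim that
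$$\sum_{B:\ \alpha(B)\ge3}\alpha(B)\le3\eta N. \tag{3}$$

Let $x$ be an attachment. Since $B^*$ is 2-connected, some path joins $x$ to another vertex of $B$ and has no edge or inner vertex in $B$. As $B$ is a block of $R$, this path leaves $R$, and it first does so at a vertex of $\partial R$. Thus, in the incidence forest of the blocks and vertices of $R$, the branch at $B$ through $x$ contains a vertex of $\partial R$.

Let $J$ be the union of all paths in this forest between vertices of $\partial R$. If $\alpha(B)\ge3$, then $B$ has degree at least $\alpha(B)$ in $J$. The forest $J$ has at most $|\partial R|$ leaves, so its degrees that are at least 3 sum to at most $3|\partial R|$. Summing over the regions proves (3).

Now regard the cells as subgraphs of $\widehat L$, and recall that $D(\widehat L)=D(L)$. In $\widehat L$, a vertex of $B$ that is not an attachment has all its edges in $B$. So it is low whenever its degree in $B$ is at most 5. There are three kinds of complex cells.

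- Those with $\alpha(B)\le2$ are pieces of $\widehat L$. By Lemma 7 there are fewer than $3\gamma N$ of them.
- By Lemma 6, fewer than $(k+4)\gamma N$ are rich in $\widehat L$.
- By (3), at most $\eta N$ others remain. Each contributes at most $\alpha(B)+270$ pairs to (c).

The number of pairs in (c) is therefore at most $k(k+7)\gamma N+273\eta N=\delta N$. ∎

## 5. The thin case

Let $G$ be a 4-connected plane graph with $n$ vertices, $m\ge2n$ edges and a Hamiltonian cycle $H$. Let $G^-$ be either $G$, or $G-e$ for one edge $e\notin E(H)$. The edges in $K=E(G^-)\setminus E(H)$ are called *chords*.

The odd-degree vertices of $G^-$ cut $H$ into an even number of arcs. Assign these arcs alternately to edge sets $A_1$ and $A_2$. If there are no odd-degree vertices, take $\varnothing$ and $E(H)$. Put $G_i=(V(G),K\cup A_i)$, and call $(G_1,G_2)$ a *splitting* of $G^-$ along $H$. This is the construction used in [14].

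Both $G_i$ are even. Each chord lies in both, and each edge of $H$ lies in exactly one. At a vertex of even degree in $G^-$, the two edges of $H$ lie in the same $G_i$.

Call a face of $G$ *ordinary* if it is a triangle whose three vertices have degree 4 in $G$.

**Lemma 9.** *There is an absolute constant $\varepsilon>0$ such that the following holds for large $n$. If $G_1$ and $G_2$ are both $\varepsilon n$-thin, then $G$ has at most $1.001n$ faces, and at most $0.001n$ of them are not ordinary.*

*Proof.* Assume $n\ge\max(7,1/\varepsilon)$. All implied constants below are absolute.

*Step 1: the complex cells of each $G_i$ have $O(\varepsilon n)$ edges in total.*

By symmetry, consider $G_1$. For a complex cell $B$, with the inherited embedding, Euler's formula gives
$$\sum_{v\in V(B)}(6-\deg_Bv)=12+2\sum_{F\text{ a face of }B}(|F|-3).$$
Sum this over the complex cells. By (c), the positive terms on the left total at most $4\varepsilon n$. Hence
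$$\sum_{B}\sum_{v\in V(B)}\max(\deg_Bv-6,\,0)+2\sum_B\sum_F(|F|-3)\le4\varepsilon n. \tag{4}$$

Call $(v,B)$ *regular* if $\deg_Bv=6$ and all six faces of $B$ at $v$ are triangles. By (c) and (4), the sum of $\deg_Bv$ over the irregular pairs is $O(\varepsilon n)$.

If $(v,B)$ is regular, its six triangles bound faces of $G$ and close up around $v$. So $\deg_Gv=6$, and all edges at $v$ lie in $B$. Let $U$ be the set of vertices occurring in regular pairs. The complex cells of $G_1$ then have $3|U|+O(\varepsilon n)$ edges, and all but $O(\varepsilon n)$ of these have both ends in $U$.

At most $|U|$ edges of $H$ have both ends in $U$. So $U$ spans at least $2|U|-O(\varepsilon n)$ chords, all of which lie in $G_2$. Every vertex of $U$ has degree 4 in $G_2$. By (c) for $G_2$, at most $4\varepsilon n$ of these chords lie in complex cells of $G_2$. Now (b) for $G_2$ gives
$$2|U|-O(\varepsilon n)\le\tfrac32|U|+\varepsilon n.$$
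Thus $|U|=O(\varepsilon n)$, which completes Step 1.

*Step 2: almost all edges lie in triangular cells.*

For a plain cell $B$, the quantity $\frac32(|V(B)|-1)-|E(B)|$ is 0 if $B$ is a triangle, and is at least $|E(B)|/8$ otherwise. Let $q_i$ be the number of edges in non-triangular plain cells of $G_i$. By (a) and Step 1,
$$2m-n-2\le|E(G_1)|+|E(G_2)|\le3n+O(\varepsilon n)-\frac{q_1+q_2}{8}.$$
Since $m\ge2n$, it follows that $m=2n+O(\varepsilon n)$ and $q_1+q_2=O(\varepsilon n)$.

So $G$ has $n+O(\varepsilon n)$ faces, and $\sum_v(\deg_Gv-4)=O(\varepsilon n)$. Moreover, the sets $\mathcal T_i$ of triangular cells of $G_i$ satisfy
$$|\mathcal T_1|+|\mathcal T_2|\ge n-O(\varepsilon n). \tag{5}$$

*Step 3: few triangles are counted twice in (5).*

Call a vertex *defective* if its degree in $G$ is not 4, or it is an end of $e$, or for some $i$ it is incident with an edge of $G_i$ lying in no member of $\mathcal T_i$. Let $X$ be the set of vertices within distance 2 of a defective vertex.

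There are $O(\varepsilon n)$ defective vertices, and any set of $O(\varepsilon n)$ vertices has total degree $O(\varepsilon n)$. Hence $X$ has total degree $O(\varepsilon n)$, and only $O(\varepsilon n)$ triangles meet $X$. Every triangle avoiding $X$ bounds an ordinary face.

Suppose a triangle $vcd\in\mathcal T_1\cap\mathcal T_2$ avoids $X$. Its edges are chords. The other two edges $va,vb$ at $v$ belong to $H$, and both lie in $G_1$, say. Then $vab\in\mathcal T_1$, and $ab$ is a chord. All edges of $H$ at $a$ and $b$ lie in $G_1$. So the triangle $abz\in\mathcal T_2$ containing $ab$ consists of chords.

Let $aa'$ and $bb'$ be the remaining edges of $H$ at $a$ and $b$. Then $aza'$ and $bzb'$ belong to $\mathcal T_1$. The vertex $z$ is not defective, so its only chords are $za$ and $zb$. Therefore $za',zb'\in E(H)$. Now $H$ contains the paths $vaa'z$ and $vbb'z$, which forces $n\le6$, a contradiction.

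By (5), $G$ has at least $n-O(\varepsilon n)$ ordinary faces. Taking $\varepsilon$ small enough proves the lemma. ∎

The next lemma uses the classical device of adding an even subgraph to every member of a cover. A related count for cubic graphs appears in [6].

**Lemma 10.** *Suppose $n\ge7$, $G$ has at most $1.001n$ faces, and at most $0.001n$ of them are not ordinary. Then $G$ has at least $2^{n/10}/45$ CDCs with at most $0.9n$ cycles.*

*Proof.* Colour the faces black or white, independently and uniformly. Let $Z$ be the set of edges between faces of different colours. Then $Z$ is uniformly distributed over the cycle space of $G$, which has $2^{m-n+1}>2^n$ elements.

A *cluster* is a maximal monochromatic set of faces that is connected in the dual $G^*$. The clusters correspond to the faces of the plane graph $(V(G),Z)$. Edge-disjoint cycles are linearly independent, so every decomposition of $Z$ has fewer cycles than there are clusters.

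We bound the expected number of clusters. Since $G$ is 4-edge-connected, $G^*$ is simple and triangle-free. Every ordinary face has a non-ordinary neighbour. Otherwise, the third vertices of its three neighbouring triangles would separate it from the rest of $G$.

The ordinary faces therefore induce disjoint paths and cycles in $G^*$. Orient each of them. A cluster consisting only of ordinary faces has one of three forms.

- *A single face.* For a given ordinary face, this has probability $1/8$.
- *A path with first face $\varphi$ and second face $\varphi'$.* Then $\varphi'$ has the colour of $\varphi$. The other two neighbours of $\varphi$, and a fixed non-ordinary neighbour of $\varphi'$, have the opposite colour. These five faces are distinct because $G^*$ is triangle-free. For a given $\varphi$, the probability is at most $1/16$.
- *A whole cycle, of length $\ell\ge4$.* This has probability at most $2^{1-\ell}\le\ell/32$.

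As $\frac18+\frac1{16}+\frac1{32}=\frac7{32}$, the expected number of clusters is at most
$$\tfrac7{32}\cdot1.001n+0.001n<0.22n.$$

Let $E_1,E_2$ be the edge sets of a splitting of $G$ itself along $H$. Every edge lies in exactly two of $\varnothing,E(H),E_1,E_2$. Hence it lies in exactly two of
$$Z,\qquad Z\triangle E(H),\qquad Z\triangle E_1,\qquad Z\triangle E_2 .$$
Decompose these four sets arbitrarily into cycles, obtaining a CDC $\mathcal C(Z)$. Each of the four sets is uniformly distributed over the cycle space, so $\mathbb E|\mathcal C(Z)|<0.88n$. By Markov's inequality, at least $2^n/45$ choices of $Z$ give $|\mathcal C(Z)|\le0.9n$.

Finally, $Z$ is the union of a subfamily of $\mathcal C(Z)$. So each CDC with at most $0.9n$ cycles arises from at most $2^{0.9n}$ choices of $Z$. ∎

## 6. Proof of Theorem 1

We first construct even planar graphs $L_1,L_2$ such that
$$G\text{ has at least }\tfrac13\max\{D(L_1),D(L_2)\}\text{ small CDCs}. \tag{6}$$
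The parity adjustment for odd $n$ follows [7, 14].

**If $n$ is even,** take any Hamiltonian cycle $H$ and a splitting $(G_1,G_2)$ of $G$ along $H$. Put $L_i=G_i$. Economical decompositions of $L_1$ and $L_2$, together with $H$, form a CDC with at most $1+2\cdot\frac{n-2}2=n-1$ cycles. Fixing one decomposition and varying the other proves (6).

**If $n$ is odd,** take a vertex $v$ of degree $d\in\{4,5\}$, with neighbours $v_0,\dots,v_{d-1}$ in cyclic order. By (T2), choose $H$ through $v_0v$ and $vv_2$. Put $G^-=G$ if $d=4$. If $d=5$, put $G^-=G-e$ with $e=vv_4$. Number a splitting of $G^-$ so that the only edges of $G_1$ at $v$ are $vv_1$ and $vv_3$.

These two edges are not consecutive around $v$, so $v_1v_3\notin E(G)$. Let $L_1$ be obtained from $G_1$ by suppressing $v$. If $d=4$, put $L_2=G_2$. If $d=5$, obtain $L_2$ from $G_2$ by adding $e$ and a path $vwv_4$ through a new vertex $w$.

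Both graphs are simple, even and planar. Their economical decompositions have at most $(n-3)/2$ and $(n-1)/2$ cycles, respectively. Take one of each, undo the suppression, and add $H$. If $d=5$, also do the following.

- If the triangle $vwv_4$ is in the decomposition of $L_2$, replace it and $H$ by the two cycles of $H+e$ that contain $e$.
- Otherwise, the cycle through $w$ avoids $e$. Replace its subpath $vwv_4$ by $e$.

The result is a CDC of $G$ with at most $n-1$ cycles. If the decomposition of $L_2$ is fixed, this CDC determines that of $L_1$. If the decomposition of $L_1$ is fixed, at most three decompositions of $L_2$ give the same CDC: one through the first alternative and two through the second. This proves (6).

Take $\varepsilon$ from Lemma 9, and take $\gamma,k$ from Lemma 8 with $\delta=\varepsilon/2$. If $D(L_i)\ge2^{\gamma(n-1)}$ for some $i$, then (6) gives exponentially many small CDCs.

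Otherwise, both $L_i$ are $\frac\varepsilon2(n+1)$-thin, with cells of at most $k$ vertices. The graph $G_i$ differs from $L_i$ in at most one vertex and three edges. Break each cell containing a deleted edge into its remaining single edges, and make each added edge a cell. This increases the thinness parameter by $O(k)$. So for large $n$, both $G_i$ are $\varepsilon n$-thin, and Lemmas 9 and 10 apply.

Thus, for large $n$, the number of small CDCs of $G$ is at least
$$\min\left\{\tfrac13\,2^{\gamma(n-1)},\ \tfrac1{45}\,2^{n/10}\right\}.$$
For every $n$, (6) gives at least one small CDC. Theorem 1 follows by choosing $a$ small enough. ∎

## 7. Proof of Theorem 2

Let $G$ be a 4-connected plane triangulation. We shall partition its edges into two spanning 2-connected subgraphs and take the face boundaries of both.

The neighbours of each vertex induce a cycle. Let $u$ be a vertex of minimum degree $d\in\{4,5\}$, and put $\ell=d-2$. Label the neighbours of $u$ cyclically as $x_1,x_2,y_\ell,\dots,y_1$. Put
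$$X=\{x_1,x_2\},\qquad Y=\{y_1,\dots,y_\ell\},\qquad W=X\cup Y\cup\{u\},\qquad I=V(G)\setminus W.$$
The set $I$ is nonempty, since $G$ has no vertex of degree 3.

If $d=5$, choose the labelling so that $y_1$ and $y_3$ have no common neighbour in $I$. To see that this is possible, let $p_0,\dots,p_4$ be the neighbours of $u$ in cyclic order. Suppose $q\in I$ is adjacent to $p_0,p_2$, and $q'\in I$ is adjacent to $p_1,p_3$. Planarity forces $q=q'$. Then $up_0qp_2u$ is a 4-cycle in the neighbourhood of $p_1$. So $\deg p_1=4$, contrary to the choice of $u$.

The next lemma adapts the canonical ordering of Kant and He [8].

**Lemma 11.** *The set $I$ has an ordering $z_1,\dots,z_s$ such that, in the sequence $x_1,x_2,z_1,\dots,z_s,y_1,\dots,y_\ell$, each $z_i$ has at least two earlier and at least two later neighbours.*

*Proof.* We delete vertices one at a time, starting with $u$. Until the last step, the remaining induced subgraph $\Delta$ will be a triangulated disc whose boundary cycle contains $x_1x_2$. Its boundary vertices are exactly those with a deleted neighbour.

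A *diagonal* is a non-boundary edge joining two boundary vertices. If $\Delta$ has at least four vertices, then deleting a boundary vertex outside $X$ that lies on no diagonal leaves another such disc. Since all triangles of $G$ bound faces, we have:

$(*)$ The ends of a diagonal have no common deleted neighbour.

After $u$, delete $y_2$, then $y_1$, and then $y_3$ if $d=5$. Each of $y_2,y_1$ is adjacent to all previously deleted vertices, so by $(*)$ it lies on no diagonal. Also by $(*)$, a diagonal $y_3q$ would require $q\in I$ to be adjacent to $y_1$, which our labelling excludes.

At any later stage, let the boundary be $x_1=c_0,c_1,\dots,c_t=x_2$, where $t\ge2$. Choose an edge $c_ic_j$ with $j-i\ge2$ as small as possible; the edge $x_1x_2$ is a candidate. None of $c_{i+1},\dots,c_{j-1}$ lies on a diagonal.

Suppose each of these vertices has only one deleted neighbour. Then the faces outside $\Delta$ at the edges $c_ic_{i+1},\dots,c_{j-1}c_j$ all have the same third vertex $w$. By $(*)$, $c_ic_j$ is not a diagonal, so it is $x_1x_2$. The triangle $wx_1x_2$ is then the face outside $\Delta$ at this edge, so $w=u$. But $c_1\in I$ is not adjacent to $u$, a contradiction.

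So one of these vertices has at least two deleted neighbours. It also has at least two neighbours in $\Delta$. Delete it, and continue until only $X$ remains. Ordering $I$ in reverse order of deletion proves the lemma. ∎

### The colourings

Colour the edges of the wheel $G[W]$ as follows:

- red: $x_1x_2$, $x_1y_1$ and $uy_1,\dots,uy_\ell$;
- blue: the path $x_1\,u\,x_2\,y_\ell\cdots y_1$.

Each colour forms a spanning tree of $G[W]$. Call an extension to a red–blue colouring of $E(G)$ *good* if:

1. every vertex of $I$ has edges of both colours to earlier vertices, and edges of both colours to later vertices;
2. each of $x_2,y_2,\dots,y_\ell$ has a red edge to $I$, and each of $x_1,y_1$ has a blue edge to $I$.

**Lemma 12.** *In a good colouring, both colour classes are spanning 2-connected subgraphs.*

*Proof.* Fix a colour and delete a vertex $w$. By condition 1, each $z\in I$ has a decreasing path to $X$ and an increasing path to $Y$ in this colour. These paths meet $W$ only at their last vertices and share only $z$. So every vertex of $I\setminus\{w\}$ remains connected to $W\setminus\{w\}$.

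It remains to connect $W\setminus\{w\}$. This is immediate unless $w$ is a non-leaf vertex of the spanning tree of $G[W]$ in our colour. Note that an edge from $X$ to $I$ extends through $I$ to a path of the same colour ending in $Y$. The same holds with $X$ and $Y$ exchanged. We now use condition 2.

- Red, $w=x_1$: the tree splits into $\{x_2\}$ and $Y\cup\{u\}$. A red path joins $x_2$ to $Y$.
- Red, $w\in\{y_1,u\}$: one part of the tree contains $X$, and each other part contains some $y_j$ with $j\ge2$. A red path joins each such $y_j$ to $X$.
- Blue, $w\in\{u,x_2\}$: one part contains $x_1$ and the other contains $Y$. A blue path joins $x_1$ to $Y$.
- Blue, $w=y_j$ with $j\ge2$: one part contains $y_1$ and the other contains $X$. A blue path joins $y_1$ to $X$. ∎

For a good colouring, take the face boundaries of the red plane graph and of the blue plane graph. By Lemma 12 these are cycles, and they form a CDC of $G$. By Euler's formula their number is
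$$|E(G)|-2(n-2)=n-2.$$

This CDC determines the colouring. Join two of its members when they share an edge. Since plane duals are connected, the resulting graph has two components, one for each colour. The red component is the one covering $x_1x_2$.

In a 2-connected plane graph other than a cycle, distinct faces have distinct boundaries. So the CDC is true unless one colour class is a Hamiltonian cycle. In that exceptional case the two classes have $n$ and $2n-6$ edges, so their sizes differ by $n-6$.

### Counting good colourings

For each $z\in I$, select a pair of edges to earlier vertices and a pair of edges to later vertices.

If $d=5$, each vertex of $X\cup Y$ has at least two edges to $I$. Select a pair of them as well. There are then $3n-16$ uncoloured edges and $2(n-6)+5=2n-7$ selected pairs.

If $d=4$, the earlier neighbours of $z_1$ are exactly $x_1,x_2$, and the later neighbours of $z_s$ are exactly $y_1,y_2$. Colour $x_2z_1,z_sy_2$ red and $x_1z_1,z_sy_1$ blue, which ensures condition 2. Discard these two pairs. There remain $3n-18$ uncoloured edges and $2(n-5)-2=2n-12$ selected pairs.

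In either case, any colouring in which each selected pair receives both colours is good. Form an auxiliary multigraph whose vertices are the uncoloured edges and whose edges are the selected pairs.

An edge of $G$ lies in at most one pair selected at its earlier end, and at most one selected at its later end. So the auxiliary multigraph is a union of two matchings. Its components are even cycles and paths, possibly trivial. The number $p$ of paths is the number of vertices minus the number of edges:
$$p=n-9\quad\text{if }d=5,\qquad\qquad p=n-6\quad\text{if }d=4.$$

Fix a proper 2-colouring of each cycle component, and properly colour each path component in either of the two possible ways. This gives $2^p$ good colourings. The precoloured edges and the cycle components contribute equally to both colours. Each path component changes the difference between the class sizes by at most 1.

If $d=5$, the class sizes differ by at most $n-9$. So all $2^{n-9}$ resulting CDCs are true.

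If $d=4$, a difference of $n-6$ requires every path component to favour the same colour. This happens in at most two of our colourings. For $n\ge8$, we obtain at least $2^{n-6}-2\ge2^{n-9}$ true CDCs.

For $n\in\{6,7\}$, one true CDC of size $n-2$ suffices. Take the CDC of any good colouring. If it is not true, it contains a Hamiltonian cycle $C$ twice. Let $C'$ be a member of the other colour. By (T3), replace one copy of $C$ and one copy of $C'$ by a different pair of cycles decomposing $C\cup C'$.

The two new cycles are edge-disjoint, and each contains edges of both colours. Hence they differ from each other and from all remaining members. No repetition survives in either colour, so the new CDC is true and has $n-2$ cycles. This completes the proof of Theorem 2. ∎

## References

1. J. A. Bondy, Small cycle double covers of graphs, in *Cycles and Rays*, Kluwer, 1990, 21–40.
2. G. Brinkmann and N. Van Cleemput, 4-connected polyhedra have at least a linear number of hamiltonian cycles, *European J. Combin.* 97 (2021).
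3. G. Fan and B. Xu, Hajós' conjecture and projective graphs, *Discrete Math.* 252 (2002), 91–101.
4. G. N. Frederickson, Fast algorithms for shortest paths in planar graphs, with applications, *SIAM J. Comput.* 16 (1987), 1004–1022.
5. A. Granville and A. Moisiadis, On Hajós' conjecture, *Congr. Numer.* 56 (1987).
6. R. Hušek and R. Šámal, Exponentially many circuit double covers, arXiv:2607.24724.
7. J. Jooken, B. Seamone and C. T. Zamfirescu, Counting small cycle double covers, arXiv:2506.10604.
8. G. Kant and X. He, Regular edge labeling of 4-connected plane graphs and its applications in graph drawing problems, *Theoret. Comput. Sci.* 172 (1997), 175–193.
9. X. Liu, Z. Wang and X. Yu, Counting Hamiltonian cycles in planar triangulations, *J. Combin. Theory Ser. B* 155 (2022); arXiv:2105.07551.
10. O.-H. S. Lo and J. Qian, Hamiltonian cycles in 4-connected planar and projective planar triangulations with few 4-separators, *SIAM J. Discrete Math.* 36 (2022); arXiv:2104.12481.
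11. S. Oum, A proof of the cycle double cover conjecture by OpenAI: An exposition, arXiv:2607.16356.
12. D. P. Sanders, On paths in planar graphs, *J. Graph Theory* 24 (1997), 341–345.
13. K. Seyffarth, Hajós' conjecture and small cycle double covers of planar graphs, *Discrete Math.* 101 (1992), 291–306.
14. K. Seyffarth, Small cycle double covers of 4-connected planar graphs, *Combinatorica* 13 (1993), 477–482.
15. J. Tao (also cited as T. Jiang), On Hajós' conjecture, *J. China Univ. Sci. Tech.* 14 (1984), 585–592.
16. A. G. Thomason, Hamiltonian cycles and uniquely edge colourable graphs, *Ann. Discrete Math.* 3 (1978), 259–268.
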